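\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{Example}{Example}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[NP-Completeness for the Nested Bethe Ansatz]{NP-Completeness of the Ground State Problem\\ for the Nested Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finding the lowest eigenvalue of a linear combination of the $\gl_N$ Gaudin Hamiltonians is NP-complete for every $N\ge2$, and strongly NP-complete if $N$ may grow. Every Ising model occurs at the bottom of the spectrum of such a combination. Hardness extends to spin chains over the Yangian $Y(\gl_N)$, and to the local conserved charges of the homogeneous Heisenberg chain whose length is written in binary.
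\end{abstract}

\maketitle

\section*{Introduction}

In this paper we determine the complexity of finding the ground state of the $\gl_N$ Gaudin model: the problem is NP-complete. We also show that the problem is NP-hard for the XXX chains associated with the Yangian $Y(\gl_N)$, including the homogeneous Heisenberg chain with its local conserved charges.

The Bethe ansatz \cite{Be} and its nested version \cite{KR} reduce the diagonalization of commuting Hamiltonians to algebraic equations. Tarasov and Varchenko gave combinatorial formulae for the Bethe vectors \cite{TV}. Mukhin, Tarasov and Varchenko proved that the ansatz, written in terms of polynomials with a given Wronskian, yields the whole spectrum of the Gaudin model and of the Heisenberg chain \cite{MTV1,MTV2}. The number of solutions is exponential, and in applications one still has to decide which of them is the ground state. For the nearest neighbour chain this is done by a Perron--Frobenius argument \cite{YY}. Other members of the commuting family select other Bethe states, see for instance \cite{S}, and one may hope for a general rule. We show that no efficient rule exists unless $\mathrm P=\mathrm{NP}$. In fact, the low-lying spectrum of a two-body Gaudin Hamiltonian can be that of an arbitrary Ising model.

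The ansatz does lower the complexity. With arbitrary couplings, the ground state problem for the $SU(N)$ Heisenberg interaction is QMA-complete \cite{CM,PM}, and for general local Hamiltonians at exponentially small precision it is PSPACE-complete \cite{FL}. For Gaudin couplings we obtain classical certificates, at exponentially small precision and uniformly in the rank. Thus the ground state problem for the Gaudin model is exactly as hard as for a classical spin glass \cite{Ba}.

We know of no earlier theorem of this kind for Bethe ansatz Hamiltonians. The closest works are the following. The complexity of Yang--Baxter scattering with intermediate measurements is studied in \cite{ABKM}. Two-body Hamiltonians with commuting terms are shown to be in NP in \cite{BV}; that result does not apply here, since the two-body terms of a Gaudin Hamiltonian do not commute. Signed sums of nested Casimir operators are solved in polynomial time for $N=2$ in \cite{W} and are studied for general $N$ in \cite{KSV}. Such sums are limits of Gaudin Hamiltonians \cite{AFV}, and we use this fact. The idea of reproducing one classical spin model at the bottom of the spectrum of another is taken from \cite{DC}. Energy penalties and the encoding of exact covers by subset sums \cite{GJ} are standard devices.

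Sections \ref{:not} and \ref{:ham} introduce the models, and Section \ref{:res} states the results. The Gaudin model and the inhomogeneous XXX chain are treated in Sections \ref{:univ} and \ref{:np}. Section \ref{:heis} deals with the homogeneous chain and is independent of the preceding two.

\section{Basic notation}\label{:not}

Throughout, $i=\sqrt{-1}$, $N\ge2$ and $V=\C^N$. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants. The factors of $V^{\otimes n}$, $n\ge2$, are called \emph{sites}, and $P_{jk}$ is the flip of the sites $j$ and $k$.

Let $e_{ab}$ be the standard generators of $\gl_N$, and let $\varepsilon_1,\dots,\varepsilon_N$ be the standard orthonormal basis of weights. Set $\omega_r=\varepsilon_1+\dots+\varepsilon_r$. Denote by $L_\lambda$ the irreducible module of highest weight $\lambda$.

Let $H$ be a self-adjoint operator on $V^{\otimes n}$ commuting with $\gl_N$. Its eigenvalues on the space of singular vectors, listed with multiplicities as $E_1(H)\le E_2(H)\le\cdots$, are called its \emph{levels}. There is one level for each irreducible multiplet, and $E_1(H)$ is the lowest eigenvalue of $H$. By Weyl's inequality,
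\begin{equation}\label{Weyl}
|E_k(H)-E_k(H')|\le\|H-H'\|.
\end{equation}

For disjoint sets of sites $A$, $A'$, set $\Omega_{AA'}=\sum_{j\in A,\,k\in A'}P_{jk}$.

\begin{lem}\label{Cartan}
Let $A_1,\dots,A_q$ be disjoint sets of sites, let $L_{\lambda_s}\subset V^{\otimes A_s}$ be irreducible submodules, and put $\Lambda=\sum_s\lambda_s$. The product $\bigotimes_sL_{\lambda_s}$ contains $L_\Lambda$ once, and its other highest weights are smaller than $\Lambda$ in the dominance order. On this \emph{Cartan component}, $\Omega_{A_sA_t}$ acts as $(\lambda_s,\lambda_t)$. On the other components, the eigenvalues of $\sum_{s<t}\Omega_{A_sA_t}$ are integers smaller than $\sum_{s<t}(\lambda_s,\lambda_t)$.
\end{lem}

\begin{proof}
The first claim is standard. For the second, apply $\Omega_{AA'}=\sum_{a,b}e_{ab}^{A}e_{ba}^{A'}$ to the product of the highest weight vectors. Finally, the sum of all flips within a set of sites acts on a component of highest weight $\nu$ as the sum of the contents of the diagram $\nu$. This integer is strictly increasing in the dominance order.
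\end{proof}

\section{Gaudin Hamiltonians and Heisenberg charges}\label{:ham}

For distinct numbers $z_1,\dots,z_n$, the Gaudin Hamiltonians \cite{G} are the commuting operators $H_j=\sum_{k\ne j}P_{jk}/(z_j-z_k)$. Set
\begin{equation}\label{H}
H(z,a)=\sum_{j=1}^na_jH_j=\sum_{j<k}\frac{a_j-a_k}{z_j-z_k}\,P_{jk}.
\end{equation}

\begin{Example}
If $z_j=1/w_j$ and $a_j=-w_j$, then $H(z,a)=\sum_{j<k}w_jw_kP_{jk}$.
\end{Example}

Put $e_{ab}(u)=\sum_je_{ab}^{(j)}/(u-z_j)$, and expand the row determinant
\begin{equation}\label{rdet}
\operatorname{rdet}\bigl(\delta_{ab}\partial_u-e_{ba}(u)\bigr)=\partial_u^N+\sum_{k=1}^NB_k(u)\,\partial_u^{N-k}.
\end{equation}
The operators $B_k(u)$ commute with each other and with $\gl_N$. A direct calculation gives
\begin{equation}\label{B2}
\Res_{u=z_j}B_2(u)=\sum_{k\ne j}\frac1{z_j-z_k}-H_j.
\end{equation}

\begin{thm}[{\cite[Section 6]{MTV1}}]\label{MTV}
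Let $z_1,\dots,z_n$ be distinct complex numbers. Let $\lambda$ be a partition of $n$ with at most $N$ parts, and put $d_a=\lambda_a+N-a$. The operator $\partial_u^N+\sum_kb_k(u)\partial_u^{N-k}$ is formed by the eigenvalues of the $B_k(u)$ on a common singular eigenvector of weight $\lambda$ if and only if its kernel has a basis of polynomials of degrees $d_1,\dots,d_N$ whose Wronskian is proportional to $\prod_j(u-z_j)$.
\end{thm}

Now let $N=2$. The transfer matrix of the homogeneous Heisenberg chain is $T(u)=\tr_0\prod_{j=1}^n(u-i/2+iP_{0j})$. It is self-adjoint for real $u$ and invertible at $u=i/2$. The \emph{local charges} are
\[
I_k=\frac{-i}{(k-1)!}\,\partial_u^k\log\frac{T(u)}{(u+i/2)^n}\,\bigg|_{u=i/2},\qquad 1\le k<n.
\]
They commute and are self-adjoint and translation invariant. The charge $I_k$ is a sum of terms acting on $k+1$ consecutive sites \cite{L}.

\begin{Example}
The first charge is $I_1=\sum_j(1-P_{j,j+1})$, the ferromagnetic Heisenberg Hamiltonian.
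\end{Example}

For $\ell\le n/2$, the \emph{$\ell$-magnon sector} is the subspace of weight $(n-\ell,\ell)$. Baxter's equation is
\begin{equation}\label{TQ}
(u+i/2)^n\,t(u)\,Q(u)=(u+i/2)^nQ(u-i)+(u-i/2)^nQ(u+i).
\end{equation}

\begin{thm}[\cite{MTV2,KBI}]\label{Baxter}
{\rm(i)} If $(u+i/2)^nt(u)$ is an eigenvalue of $T(u)$ in the $\ell$-magnon sector, then \eqref{TQ} has a real monic polynomial solution $Q$ of degree at most $\ell$.

{\rm(ii)} Let $n\ge\ell^2$, and let $Q$ be a polynomial of degree $\ell$ with distinct real roots that divides the right side of \eqref{TQ}. Then the quotient is an eigenvalue of $T(u)$ in the $\ell$-magnon sector.
\end{thm}

\begin{proof}
Part (i) is proved in \cite{MTV2}. The solution can be taken real because \eqref{TQ} is preserved by complex conjugation. In part (ii), the Bethe vector satisfies the eigenvalue equation \cite{KBI}, and we check that it is nonzero. By \cite[Corollary 3.6]{TV}, its coordinates are proportional to $\sum_{\sigma\in S_\ell}A_\sigma\prod_ax_{\sigma(a)}^{m_a}$, $1\le m_1<\dots<m_\ell\le n$. Here the $A_\sigma$ are nonzero, and the $x_j$ are nonzero and distinct. Let each $m_a$ run over $(a-1)\ell<m_a\le a\ell$. By the Vandermonde determinant, these coordinates cannot all vanish.
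\end{proof}

For real numbers $c_1,\dots,c_d$, $d<n$, set
\begin{equation}\label{gamma}
\gamma(u)=-i\sum_{k=1}^dc_k(u-i/2)^{-k},\qquad\epsilon(u)=\gamma(u)-\gamma(u+i).
\end{equation}
Then
\begin{equation}\label{sym}
\gamma(\bar u+i)=-\overline{\gamma(u)},
\end{equation}
so $\epsilon=2\Re\gamma$ on the real line. The eigenvalue of $\sum_kc_kI_k$ that corresponds to $t(u)$ is
\begin{equation}\label{Eres}
E=\Res_{u=i/2}\gamma(u)\,t'(u)/t(u).
\end{equation}
If $Q(\pm i/2)\ne0$, then $t(u)=Q(u-i)/Q(u)+O_t\bigl((u-i/2)^n\bigr)$ near $i/2$, with a constant depending on $t$. In this case the residue theorem gives
\begin{equation}\label{Esum}
E=\sum_j\epsilon(u_j),
\end{equation}
the sum being over the roots of $Q$.

\section{Complexity of the ground state problem}\label{:res}

An \emph{Ising model} on $m\ge2$ spins is a function
\[
\mathcal I(\sigma)=\sum_{p<p'}J_{pp'}\sigma_p\sigma_{p'}+\sum_ph_p\sigma_p,\qquad\sigma\in\{\pm1\}^m,
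\]
with integer coefficients.

\begin{thm}\label{Univ}
Let $\mathcal I$ be an Ising model, and let $M\ge m+\sum|J_{pp'}|+\sum|h_p|$ be an integer. One can construct distinct integers $z_1,\dots,z_n$, integers $a_1,\dots,a_n$ and a rational number $E_*$ with the following property. The $2^m$ lowest levels of $H(z,a)-E_*$ differ by at most $1/M$ from the values $\mathcal I(\sigma)$ arranged in increasing order, and all other levels exceed $M$. There are two such constructions.
\begin{enumerate}
\item[(a)] The first is valid for all $N\ge2$ and takes time polynomial in $m$ and $\log M$.
\item[(b)] The second is valid for all $N\ge3m^2$ and takes time polynomial in $M$. It gives $m\le n\le M^C$ and $|z_j|,|a_j|\le M^C$.
\end{enumerate}
\end{thm}

The input of the \emph{Gaudin ground state problem} consists of $N$, distinct integers $z_j$, integers $a_j$, and rational numbers $E<E'$, all written in binary. One has to distinguish the case $E_1(H(z,a))\le E$ from the case $E_1(H(z,a))\ge E'$.

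\begin{thm}\label{NPC}
The Gaudin ground state problem belongs to {\rm NP}. It is {\rm NP}-hard for every fixed $N\ge2$. If $N$ is not fixed, it is {\rm NP}-hard even on instances with $N,|z_j|,|a_j|\le n^C$ and $E'-E=1/2$.
\end{thm}

For distinct real $\xi_1,\dots,\xi_n$, the transfer matrix of the $Y(\gl_N)$ chain is $\tr_0\prod_j\bigl(1+iP_{0j}/(u-\xi_j)\bigr)$. Let $iK_j$ be its residue at $u=\xi_j$. The operators $K_j$ commute and are proportional to unitary operators. The nested Bethe vectors of \cite{TV}, taken at solutions of the Bethe equations, are their eigenvectors.

\begin{cor}\label{XXX}
Theorem \ref{Univ} and the hardness statements of Theorem \ref{NPC} hold for the operators $\sum_jb_j(K_j-K_j^*)/2i$, with integers $\xi_j,b_j$ in place of $z_j,a_j$.
\end{cor}

In the homogeneous chain there are no inhomogeneities to adjust. As is usual for translation invariant problems \cite{GI}, we write the length of the chain in binary.

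\begin{thm}\label{Heis}
Given $n$ in binary, $\ell\le n/2$ in unary, and rational numbers $c_1,\dots,c_d,E$ with $d<n$, let $E_{\min}$ be the lowest eigenvalue of $\sum_kc_kI_k$ in the $\ell$-magnon sector of the Heisenberg chain of length $n$. It is {\rm NP}-hard to distinguish $E_{\min}\le E$ from $E_{\min}\ge E+1$, even if $\ell,d\le(\log n)^C$.
\end{thm}

\begin{rem}
By Theorem \ref{NPC}, upper bounds on the ground state energy of a Gaudin Hamiltonian always have short proofs. Unless $\mathrm{NP}=\mathrm{coNP}$, lower bounds do not. Hence there is no efficiently verifiable criterion, in the manner of the Perron--Frobenius argument, that identifies the ground state among the Bethe states in all cases.
\end{rem}

\begin{rem}
The hard Hamiltonians are specially chosen members of the commuting families. For fixed $N$ our constructions use exponentially large numbers, and we do not know whether the problem remains hard for polynomially bounded data. We do not claim that the problem in Theorem \ref{Heis} belongs to NP.
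\end{rem}

\section{Proof of Theorem \ref{Univ}}\label{:univ}

We rewrite the Ising model in terms of exact covers. Then we realize the result by a combination of Casimir operators attached to a tree. Lemma \ref{tree} below converts this combination into a Gaudin Hamiltonian.

Let $U$ consist of the indices $p=1,\dots,m$, the pairs $e=\{p,p'\}$, and the triples $(e,p,\sigma)$ with $p\in e$ and $\sigma=\pm1$. Consider the following subsets of $U$, for all $\sigma,\sigma'=\pm1$:
\begin{gather*}
\{p\}\cup\{(e,p,-\sigma)\mid e\ni p\},\quad\text{of cost }h_p\sigma,\\
\{e,(e,p,\sigma),(e,p',\sigma')\},\quad\text{of cost }J_{pp'}\sigma\sigma',\quad\text{where }e=\{p,p'\}.
\end{gather*}
Denote these distinct sets by $S_1,\dots,S_q$ and their costs by $c_1,\dots,c_q$. For $x\in\{0,1\}^q$ put $c(x)=\sum_sc_sx_s$, so that $|c(x)|\le4M$. Call $x$ an \emph{exact cover} if the sets $S_s$ with $x_s=1$ partition $U$. An exact cover contains one set of the first kind for every $p$, and these determine its sets of the second kind. Hence exact covers correspond bijectively to configurations $\sigma$, and $c(x)=\mathcal I(\sigma)$.

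Identify $U$ with $\{2,\dots,R\}$, where $R\le3m^2$. For $S\subset U$ set
\[
w(S)=\sum_{r\in S}(q+1)^r,\qquad v(S)=\sum_{r\in S}(\varepsilon_1-\varepsilon_r),
\]
and write $w_s=w(S_s)$. In cases (a) and (b) respectively, define
\[
\Phi(x)=\Bigl(\sum_sx_sw_s-w(U)\Bigr)^2,\qquad\Phi(x)=\Bigl\|\sum_sx_sv(S_s)-v(U)\Bigr\|^2.
\]
In both cases $\Phi$ vanishes on exact covers and is at least $1$ elsewhere. Therefore the function $6M\Phi+c$ takes the values $\mathcal I(\sigma)$ on exact covers and is at least $2M$ elsewhere.

In case (a) put $R'=2$ and $S'_s=\{2\}$. In case (b) put $R'=R$ and $S'_s=S_s$. In both cases $N\ge R'$. We build a rooted tree of depth five whose leaves are the sites, and we identify each vertex with the set of leaves below it.
\begin{itemize}
\item A \emph{column} of height $r$ is a vertex whose children are $r$ leaves.
\item A \emph{switch} of height $r\ge2$ has two children, a column of height $r-1$ and a leaf.
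\item For $s=1,\dots,q$, the children of the vertex $A_s$ are switches, one of each height $r\in S'_s$.
\item The children of $A_0$ are columns of heights $1,\dots,R'$.
\item The children of $A$ are $A_1,\dots,A_q$, and the children of the root are $A_0$ and $A$.
\end{itemize}
For a vertex $y$, let $\Omega_y$ be the sum of $\Omega_{y'y''}$ over the unordered pairs of its children. The operators $\Omega_y$ commute with each other and with every $\Omega_{A_sA_t}$. We define four commuting operators $G_1,\dots,G_4$ and subspaces $V^{\otimes n}=\mathcal H_0\supset\mathcal H_1\supset\mathcal H_2\supset\mathcal H_3$. For $k=1,2,3$, the operator $G_k$ will have nonnegative integer eigenvalues on $\mathcal H_{k-1}$, and $\mathcal H_k$ will be its kernel there.

Let $G_1$ be the sum of $\Omega_y+\binom{|y|}2$ over all columns $y$. On $\mathcal H_1$, each column of height $r$ carries the module $L_{\omega_r}=\Lambda^rV$. A switch $y$ of height $r$ carries
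\[
\Lambda^{r-1}V\otimes V=L_{\omega_r}\oplus L_{\omega_r+\varepsilon_1-\varepsilon_r}.
\]
The operator $X_y=(\Omega_y+r-1)/r$ equals $0$ on the first summand and $1$ on the second.

For distinct $r,r'\ge2$ and $x,x'\in\{0,1\}$ we have
\[
-2\bigl(\omega_r+x(\varepsilon_1-\varepsilon_r),\;\omega_{r'}+x'(\varepsilon_1-\varepsilon_{r'})\bigr)=(x-x')^2+(\text{affine in }x,x').
\]
Fix the values of the $X_y$ for the switches in $A_s$. By Lemma \ref{Cartan}, there is an affine function $f_s$ of these values such that $f_s(X)-2\Omega_{A_s}$ equals $\sum_{\{y,y'\}}(X_y-X_{y'})^2$ on the Cartan component of the switches and takes larger integer values on the other components. Set
\[
G_2=\sum_{r<r'\le R'}(\omega_r,\omega_{r'})-\Omega_{A_0}+\sum_{s=1}^q\bigl(f_s(X)-2\Omega_{A_s}\bigr).
\]
On $\mathcal H_2$ all switches in $A_s$ have the same value. Let $X_s$ be the operator $X_y$ for one of them. We obtain
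\[
\mathcal H_2=\bigoplus_{x\in\{0,1\}^q}L_\mu\otimes\bigotimes_{s=1}^qL_{\lambda_s(x_s)},\qquad\mu=\sum_{r=1}^{R'}\omega_r,\quad\lambda_s(x_s)=\sum_{r\in S'_s}\omega_r+x_sv(S'_s).
\]

Put $\Lambda(x)=\sum_s\lambda_s(x_s)$ and $G_3=(\mu,\Lambda(X))-\Omega_{A_0A}$. If $L_\nu$ is a component of $\bigotimes_sL_{\lambda_s(x_s)}$, then
\[
(\mu,\nu)=\sum_{r=1}^{R'}(\nu_1+\dots+\nu_r)\le(\mu,\Lambda(x)).
\]
Since $\Lambda(x)$ has at most $R'$ parts, equality holds only for $\nu=\Lambda(x)$. Applying Lemma \ref{Cartan} to $L_\mu\otimes L_\nu$, we see that $G_3$ has nonnegative integer eigenvalues on $\mathcal H_2$, and that
\[
\mathcal H_3=\bigoplus_{x\in\{0,1\}^q}L_{\mu+\Lambda(x)}
\]
is the sum of the Cartan components.

On the summand of $\mathcal H_3$ labelled by $x$, the operator $\Omega_{A_sA_t}$ acts as $(v(S'_s),v(S'_t))\,x_sx_t$ plus an affine function of $x$. Let $g_{st}=6Mw_sw_t$ in case (a) and $g_{st}=12M$ in case (b). Since $x_s^2=x_s$, there is an affine function $f$ such that
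\[
G_4=\sum_{s<t}g_{st}\Omega_{A_sA_t}+f(X)
\]
acts on this summand as $6M\Phi(x)+c(x)$.

Set $G=\kappa_1G_1+\kappa_2G_2+\kappa_3G_3+G_4$, choosing $\kappa_3,\kappa_2,\kappa_1$ in this order as follows. Expand the part of $G$ that follows $\kappa_kG_k$ in the identity and the flips, and let $\kappa_k$ be $2M$ plus the sum of the absolute values of the coefficients. Then $G\ge2M$ on the orthogonal complement of $\mathcal H_k$ in $\mathcal H_{k-1}$. Hence the $2^m$ lowest levels of $G$ are the numbers $\mathcal I(\sigma)$, and all others are at least $2M$.

The operator $G$ has the form
\begin{equation}\label{Gtree}
G=-E_*+\sum_y\sum_{\{y',y''\}}\frac{\alpha_{y'}-\alpha_{y''}}{\zeta_{y'}-\zeta_{y''}}\,\Omega_{y'y''}.
\end{equation}
Here the inner sum is over pairs of children of $y$, the $\alpha$'s are rational, and the $\zeta$'s are integers that are distinct among siblings. Indeed, if all pairs of children of $y$ have the same coupling $g$, take $\zeta=1,2,\dots$ and $\alpha=g\zeta$. The only other vertex is $A$ in case (a). There take $\zeta_{A_s}=w/w_s$ and $\alpha_{A_s}=-6Mww_s$, where $w=\prod_sw_s$.

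In both cases $n$ is polynomial in $m$. Let $D\ge1$ be an integer bound for all $|\alpha|$ and $|\zeta|$. In case (a), $\log D$ is polynomial in $m$ and $\log M$. In case (b), $D\le M^C$. The theorem now follows from \eqref{Weyl} and the next lemma, applied with $t$ a large constant multiple of $n^2D^2M$. \qed

\begin{lem}\label{tree}
Let $y_k(j)$ be the vertex of depth $k\ge1$ on the path from the root to the leaf $j$. For an integer $t\ge CD$, put
\[
z_j=\sum_kt^{6-k}\zeta_{y_k(j)},\qquad a_j=\Bigl\lfloor\sum_kt^{6-k}\alpha_{y_k(j)}\Bigr\rfloor.
\]
Then the $z_j$ are distinct, and $\|H(z,a)-E_*-G\|=O(n^2D^2/t)$.
\end{lem}

\begin{proof}
Suppose the paths to $j$ and $l$ first differ at depth $k\le5$, in the vertices $y'$ and $y''$. Then
\[
z_j-z_l=t^{6-k}\bigl(\zeta_{y'}-\zeta_{y''}+O(D/t)\bigr),\qquad a_j-a_l=t^{6-k}\bigl(\alpha_{y'}-\alpha_{y''}+O(D/t)\bigr).
\]
Since $|\zeta_{y'}-\zeta_{y''}|\ge1$, the coefficients of $P_{jl}$ in \eqref{H} and \eqref{Gtree} differ by $O(D^2/t)$.
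\end{proof}

\section{Proofs of Theorem \ref{NPC} and Corollary \ref{XXX}}\label{:np}

\begin{proof}[Proof of Theorem \ref{NPC}]
It is NP-hard to decide whether $\min\mathcal I\le k$ for a given integer $k$, even if $h_p=0$ and $J_{pp'}\in\{0,1\}$; this is the maximum cut problem \cite{GJ}. Apply Theorem \ref{Univ} with $M=4m^2$, and take $E=E_*+k+1/4$ and $E'=E+1/2$. Parts (a) and (b) give the two hardness statements.

We now construct certificates. The levels do not change if $N>n$ is replaced by $n$, so we assume $N\le n$. We write $\poly$ for a polynomial in the length of the input. For $\lambda$ and $d_a$ as in Theorem \ref{MTV}, consider tuples $f=(f_1,\dots,f_N)$ of the form
\begin{equation}\label{f}
f_a(u)=u^{d_a}+\sum_{k<d_a,\ k\notin\{d_1,\dots,d_N\}}f_{ak}u^k.
\end{equation}
Every space of polynomials with degrees $d_1,\dots,d_N$ has such a basis. The Wronskian of $f$ is $c_\lambda W_0(u)$, where $c_\lambda=\prod_{a<b}(d_b-d_a)$ and $W_0$ is monic of degree $n$. The monic operator of order $N$ that annihilates $f$ is $W_0^{-1}\sum_{k=0}^NW_k\partial_u^{N-k}$. Here the polynomials $\pm c_\lambda W_k$ are the maximal minors of the matrix $(f_a^{(b)})$, $0\le b\le N$, and $\deg W_k\le n-k$. For distinct complex numbers $y_1,\dots,y_n$, set
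\[
\mathcal E(f,y)=\sum_ja_j\biggl(\sum_{k\ne j}\frac1{y_j-y_k}-\frac{W_2(y_j)}{\prod_{k\ne j}(y_j-y_k)}\biggr).
\]
Every eigenspace of $H(y,a)$ contains a common singular eigenvector of the $B_k(u)$. So Theorem \ref{MTV} and formula \eqref{B2} show that
\begin{equation}\label{spec}
\operatorname{Spec}H(y,a)=\Bigl\{\mathcal E(f,y)\Bigm|W_0(u)=\prod_j(u-y_j)\Bigr\},
\end{equation}
where $\lambda$ runs over all partitions of $n$ with at most $N$ parts.

By Lemma \ref{size} below, if $W_0=\prod_j(u-z_j)$, then $|f_{ak}|\le F$ for an explicit $F=2^{\poly}$. A certificate consists of $\lambda$ and a tuple \eqref{f} with coefficients in $\mathbb Q(i)$ of modulus at most $F+1$. It is accepted if
\begin{itemize}
\item the coefficients of $W_0-\prod_j(u-z_j)$ have modulus at most $\delta$, and
\item $\Re\mathcal E(f,z)\le(E+E')/2$.
\end{itemize}
The number $\delta=2^{-\poly}$ is chosen below. Both conditions are checked in polynomial time, since they only involve determinants of polynomial matrices.

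Suppose a certificate is accepted. The $z_j$ are distinct integers, so for small $\delta$ Rouch\'e's theorem shows that $W_0$ has distinct roots $y_j$ with $|y_j-z_j|\le2^{\poly}\delta$. The coefficients of $W_2$ are at most $2^{\poly}$. Hence
\[
|\mathcal E(f,y)-\mathcal E(f,z)|+\|H(y,a)-H(z,a)\|\le2^{\poly}\delta.
\]
By \eqref{spec}, $\mathcal E(f,y)$ is an eigenvalue of $H(y,a)$. Since $H(z,a)$ is self-adjoint, it has an eigenvalue within $2^{\poly}\delta$ of $\mathcal E(f,z)$. Choose $\delta$ so that this distance is less than $(E'-E)/2$. Then $E_1(H(z,a))<E'$.

Conversely, suppose $E_1(H(z,a))\le E$. Take the tuple $f$ that gives $E_1$ in \eqref{spec}. On the set $|f_{ak}|\le F+1$, the number $\mathcal E(f,z)$ and the coefficients of $W_0$ are Lipschitz functions of $f$ with constant $2^{\poly}$. Rounding $f$ to polynomially many binary digits therefore gives an accepted certificate.
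\end{proof}

\begin{lem}\label{size}
If $f$ has the form \eqref{f} and $W_0=\prod_j(u-z_j)$, then $|f_{ak}|\le2^{\poly}$.
\end{lem}

\begin{proof}
On the circle $|u|=1+\max|z_j|$ we have $\|\partial_u^re_{ab}(u)\|\le n\,r!$. Expanding \eqref{rdet} gives $\|B_k(u)\|\le2^{\poly}$ there. By Theorem \ref{MTV}, $W_k/W_0$ is an eigenvalue of $B_k$. Cauchy's inequality then bounds the coefficients of $W_k$ by $2^{\poly}$.

The operator $\mathcal D=\sum_kW_k\partial_u^{N-k}$ sends $u^r$ to $\chi(r)u^{r+n-N}$ plus lower terms, where $\chi$ is a monic polynomial of degree $N$. Since $\mathcal Df_a=0$, we have $\chi(r)=\prod_a(r-d_a)$. The coefficient of $u^{k+n-N}$ in $\mathcal Df_a=0$ expresses $\chi(k)f_{ak}$ as a linear combination of the higher coefficients of $f_a$, with weights at most $2^{\poly}$. Here $\chi(k)$ is a nonzero integer, and the recursion has at most $n+N$ steps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{XXX}]
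The operator $K_j$ is an ordered product of the factors $1+iP_{jk}/(\xi_j-\xi_k)$, $k\ne j$. Take $z,a$ from Theorem \ref{Univ}, applied with $2M$ in place of $M$. For an integer $t\ge n$, put $\xi_j=tz_j$ and $b_j=ta_j$. Then $K_j=1+iH_j/t+O(n^2/t^2)$, so
\[
\Bigl\|\sum_jb_j\frac{K_j-K_j^*}{2i}-H(z,a)\Bigr\|=O\bigl(n^3\max|a_j|/t\bigr).
\]
Take $t$ so that the right side is at most $1/(2M)$, and use \eqref{Weyl}. Hardness follows from the maximum cut problem as before.
\end{proof}

\section{Proof of Theorem \ref{Heis}}\label{:heis}

The notation of this section is independent of Sections \ref{:univ} and \ref{:np}. We choose the magnon energy $\epsilon(u)$ to have several wide wells and one very narrow well, which is slightly deeper. A magnon can occupy the narrow well only if its scattering phases with the other magnons cancel. This cancellation encodes an NP-complete problem. Lemma \ref{wells} provides the required $\epsilon$, and Lemma \ref{low} excludes complex Bethe roots.

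\begin{lem}\label{wells}
There is an integer $C$ with the following property. Let $D\ge1$ be an integer, and let $\theta,\tau$ be rational with $0<10\tau\le\theta\le1/10$. Put $r=(\theta/CD)^2$ and $M=C^Dr^{-2}$. Let $p\in\mathbb Q[u]$ be monic of degree $2D$ with all roots in $[-r^2,r^2]$, and put $\Pi(u)=p(u)/(u^2+r^2)^D$. Then there are rational numbers $c_1,\dots,c_d$, with $d=O\bigl(r^{-1}(D+\log(1/r\tau))\bigr)$, such that the functions \eqref{gamma} satisfy:
\begin{enumerate}
\item[(a)] $|\gamma(u)|\le\theta/2$ if $|u-i/2|\ge1/2$, $|u|\ge1/10$ and $|u-i|\ge1/10$;
\item[(b)] $-1-\theta\le\epsilon(u)\le\theta$ for real $u$;
\item[(c)] $|1+\epsilon-\Pi F|\le\tau$ on $[-1/4,1/4]$, for a function $F$ with values in $[1/2,2]$;
\item[(d)] $|\gamma'(u)|\le M$ if $|u-i/2|\ge1/2-r/8$.
\end{enumerate}
The $c_k$ can be computed in time polynomial in $D$, $1/\theta$ and the bit lengths of $p$, $\theta$, $\tau$.
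\end{lem}

We prove this lemma at the end of the section. Fix $\ell\ge2$, take $\theta=1/(10\ell)$, and put $\sigma=\theta/(4M)$. Note that $M$ and $\sigma$ depend only on $D$ and $\ell$. Assume that $n+\ell$ is odd and
\begin{equation}\label{nlarge}
n>\max(d,10\ell^2),\qquad e^{-n\sigma/24}(41\ell/\sigma)^\ell\le\theta/(10M).
\end{equation}

\begin{lem}\label{low}
Let $c_k$ be as in Lemma \ref{wells}. Every eigenvalue $E\le-\ell+1/2$ of $\sum_kc_kI_k$ in the $\ell$-magnon sector equals $\sum_j\epsilon(u_j)$ for some $\ell$ numbers $u_j\in[-1/8,1/8]$ that are at least $1/n$ apart and satisfy
\begin{equation}\label{BAE}
n\arctan2u_j-\sum_l\arctan(u_j-u_l)\in\pi\Z\qquad\text{for all }j.
\end{equation}
Conversely, for any $\ell$ distinct numbers in $[-1/8,1/8]$ that satisfy \eqref{BAE}, the sum $\sum_j\epsilon(u_j)$ is an eigenvalue in this sector.
\end{lem}

\begin{proof}
Let $E$ correspond to $t(u)$, and let $Q$ be given by Theorem \ref{Baxter}(i), with roots $u_j$. Write
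\[
t=\rho\,(1+e),\qquad\rho(u)=\frac{Q(u-i)}{Q(u)},\qquad e(u)=\Bigl(\frac{u-i/2}{u+i/2}\Bigr)^n\frac{Q(u+i)}{Q(u-i)}.
\]
Consider a rectangle $\mathcal R=\{|\Re u|<X,\ y<\Im u<1-y\}$ with $2\le X\le3$ and $\sigma/2\le y\le\sigma$. By the pigeonhole principle we can choose it so that its boundary is at distance at least $\sigma/(20\ell)$ from all points $u_j$ and $u_j+i$. On the boundary,
\[
\Bigl|\frac{u-i/2}{u+i/2}\Bigr|^2=1-\frac{2\Im u}{|u+i/2|^2}\le1-\frac\sigma{12},\qquad\Bigl|\frac{Q(u+i)}{Q(u-i)}\Bigr|\le\Bigl(\frac{41\ell}\sigma\Bigr)^\ell.
\]
So $|e|\le\theta/(10M)$ there, by \eqref{nlarge}.

The reflection $u\mapsto\bar u+i$ preserves $\mathcal R$. Since $Q$ is real, it exchanges the poles and the zeros of $\rho$. Thus $\rho$, and therefore $t$, has winding number zero along $\partial\mathcal R$. The function $t$ is holomorphic in $\mathcal R$, so it has no zeros there. Now \eqref{Eres} gives
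\[
E=\frac1{2\pi i}\oint_{\partial\mathcal R}\gamma\,d\log\rho-\frac1{2\pi i}\oint_{\partial\mathcal R}\gamma'\log(1+e)\,du.
\]
By (d), the second term has modulus at most $\theta$. Evaluate the first term by the residues outside $\mathcal R$, and use \eqref{sym}. The result is
\begin{equation}\label{outside}
\Bigl|E-\sum_{u_j\notin\mathcal R}2\Re\gamma(u_j)\Bigr|\le\theta.
\end{equation}

By (b) and the maximum principle, $-1-\theta\le2\Re\gamma\le\theta$ for $\Im u\le0$. By \eqref{sym}, $2\Re\gamma\ge-\theta$ for $\Im u\ge1$. A point outside $\mathcal R$ either has $|\Re u|\ge2$, so that (a) applies, or lies within $\sigma$ of one of these two half-planes. Using (a) and (d), we conclude that outside $\mathcal R$ we have $2\Re\gamma(u)\ge-1-2\theta$, and $2\Re\gamma(u)\ge-2\theta$ if moreover $|u|>1/8$. If fewer than $\ell$ roots lay in the disc $|u|\le1/8$, then \eqref{outside} would give
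\[
E\ge-(\ell-1)-(2\ell+1)\theta>-\ell+1/2.
\]
Hence $\deg Q=\ell$, all roots lie in this disc, and \eqref{Esum} holds.

On the disc $|u|<1/4$ consider $Z(u)=n\arctan2u-\sum_l\arctan(u-u_l)$. This function is holomorphic, is real for real $u$, and satisfies $\Re Z'\ge n$ and $|Z'|\le3n$. In particular, it is injective. Since $n+\ell$ is odd, the right side of \eqref{TQ} equals
\[
(u-i/2)^nQ(u+i)\bigl(1-e^{-2iZ(u)}\bigr).
\]
Its zeros in the disc are the solutions of $Z(u)\in\pi\Z$. They are real, simple and at least $\pi/(3n)$ apart, and the roots of $Q$ are among them. This proves the first claim. The same factorization, Theorem \ref{Baxter}(ii) and \eqref{Esum} give the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Heis}]
It is NP-hard to decide whether $\{1,\dots,3k\}$, $k\ge2$, can be partitioned into $k$ sets taken from given three-element subsets $S_1,\dots,S_m$ \cite{GJ}. Put
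\[
W_s=k\sum_{a\in S_s}(k+1)^a-\sum_{a=1}^{3k}(k+1)^a,\qquad W=\max_s|W_s|.
\]
The integers $W_s$ are nonzero. Comparing digits in base $k+1$, we see that a partition exists if and only if
\begin{equation}\label{zero}
W_{s_1}+\dots+W_{s_k}=0
\end{equation}
for some indices $s_1,\dots,s_k$, with repetitions allowed.

Take $\ell=k+1$ and $D=2m+1$. This fixes $\theta,r,M,\sigma$. Set
\begin{gather*}
\eta=\frac{r^2}{100kW^2},\qquad w_s=\eta W_s,\qquad\beta=\frac\eta{20n},\qquad p(u)=(u^2-\beta^2)\prod_{s=1}^m(u-w_s)^4,\\
A=r^{-2D}\prod_sw_s^4,\qquad\Delta=A\beta^2,\qquad\tau=\frac\Delta{100\ell}.
\end{gather*}
Let $c_1,\dots,c_d$ be given by Lemma \ref{wells}. We take $n+\ell$ odd and $\log n$ a sufficiently large polynomial in the size of the instance. Then $\ell,d\le(\log n)^C$, and \eqref{nlarge} and the inequalities below hold. The whole construction takes polynomial time.

The function $\phi=\Pi F$ on $[-1/8,1/8]$ is negative exactly on $(-\beta,\beta)$, and
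\begin{equation}\label{narrow}
\phi(u)=A(u^2-\beta^2)\kappa(u),\quad\tfrac13\le\kappa(u)\le3,\qquad\text{for }|u|\le\eta/(100m).
\end{equation}
By the choice of $\eta$, we also have
\begin{equation}\label{cubic}
|\arctan x-x|\le\eta/(100k)\qquad\text{for }|x|\le2\eta W.
\end{equation}

Suppose that \eqref{zero} holds. Put $J_0=0$, and choose distinct nonzero integers $J_1,\dots,J_k$ with $|J_j-n\pi^{-1}\arctan2w_{s_j}|\le\ell$. The map
\[
u_j\mapsto\frac12\tan\frac1n\Bigl(\pi J_j+\sum_{l=0}^k\arctan(u_j-u_l)\Bigr),\qquad j=0,\dots,k,
\]
sends the cube $[-1/8,1/8]^\ell$ into itself. By Brouwer's theorem it has a fixed point, which solves \eqref{BAE}. Its coordinates are distinct because the $J_j$ are. We have $u_0=O(\ell/n)$ and $u_j=w_{s_j}+O(\ell/n)$ for $j\ge1$. By \eqref{zero} and \eqref{cubic},
\[
|n\arctan2u_0|=\Bigl|\sum_{j=1}^k\arctan(u_0-u_j)\Bigr|\le\frac\eta{100}+O(\ell^2/n)\le\frac\eta{50}.
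\]
Thus $|u_0|\le\beta/2$, and $\phi(u_0)\le-\Delta/4$ by \eqref{narrow}. For $j\ge1$ we have $\phi(u_j)=O(r^{-2D}\ell^4n^{-4})\le\tau$, because $\tau$ is proportional to $n^{-2}$. Lemma \ref{low} and (c) give
\[
E_{\min}+\ell\le-\Delta/4+2\ell\tau\le-\Delta/5.
\]

Conversely, suppose that $E_{\min}+\ell\le-\Delta/20$, and let $u_0,\dots,u_k$ be given by Lemma \ref{low}. By (c), $\sum_j\phi(u_j)<0$. So one root, say $u_0$, lies in $(-\beta,\beta)$, and $\phi(u_0)\ge-3\Delta$. The other roots satisfy $|u_j|\ge1/(2n)$, and therefore $0\le\phi(u_j)\le3\Delta$. By \eqref{narrow}, this forces $|u_j|>\eta/(100m)$. If $u_j$ were at distance at least $\eta/(10k)$ from every $w_s$, we would have
\[
\phi(u_j)\ge\frac14\Bigl(\frac\eta{100m}\Bigr)^2\Bigl(\frac\eta{10k}\Bigr)^{4m}>3\Delta.
\]
Hence $|u_j-w_{s_j}|<\eta/(10k)$ for some indices $s_j$. The left side of \eqref{BAE} for $u_0$ is less than $\pi$ in modulus, so it is zero. Since $|n\arctan2u_0|\le\eta/10$, inequality \eqref{cubic} gives
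\[
\eta\,|W_{s_1}+\dots+W_{s_k}|\le\frac\eta{10}+\frac\eta{100}+\frac\eta{10}+k\beta<\eta.
\]
This implies \eqref{zero}.

It remains to multiply all $c_j$ by $10/\Delta$ and to take $E=-10\ell/\Delta-2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wells}]
The assumption on the roots of $p$ gives
\begin{equation}\label{Pi}
-4r^2\le\Pi\le1+r\ \text{ on }\mathbb R,\qquad\Pi(u)-1=O(Dr)=O(\sqrt r)\ \text{ for }|u|\ge\sqrt r,
\end{equation}
and $|\Pi|\le10^D$ on the circle $|u-ir|=r/4$. Write $\psi^*(u)=\overline{\psi(\bar u)}$. Let $\mathcal H$ be the real Hilbert space of functions $F=F^*$ in the Hardy space $H^2$ of the disc $|u|<1/2$. For $F\in\mathcal H$, let $\psi_F$ be the principal part of $\Pi F$ at $u=ir$. Let $\Gamma$ be the boundary of the upper half-disc of radius $1/20$. By \eqref{Pi}, $\int_\Gamma|\Pi-1|\,|dx|=O(\sqrt r)$. Therefore
\begin{equation}\label{psi}
\psi_F(u)=\frac1{2\pi i}\oint_\Gamma\frac{(\Pi(x)-1)F(x)}{u-x}\,dx=O(\sqrt r)\,\|F\|,\qquad|u|\ge1/10.
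\end{equation}

For a linear combination $\psi$ of $(u-ir)^{-1},\dots,(u-ir)^{-D}$, put
\[
\gamma_0(u)=\psi(u)-\psi^*(u-i),\qquad\epsilon_0(u)=\gamma_0(u)-\gamma_0(u+i).
\]
The function $\gamma_0$ satisfies \eqref{sym} and has poles only at $ir$ and $i(1-r)$. We claim that there is a unique $\psi$ for which $1+\epsilon_0$ vanishes at the roots of $p$, counted with multiplicities.

This condition means that $1+\epsilon_0=\Pi F$ for some $F\in\mathcal H$, and then necessarily $\psi=\psi_F$. Let $\mathcal P$ be the orthogonal projection of $L^2$ of the circle $|u|=1/2$ onto $H^2$. Then
\[
\Pi F=\psi_F+\psi_F^*+F+\mathcal P\bigl((\Pi-1)F\bigr).
\]
So the equation $1+\epsilon_0=\Pi F$ is equivalent to $\psi=\psi_F$ together with
\[
F+\mathcal KF=1,\qquad\mathcal KF=\mathcal P\bigl((\Pi-1)F\bigr)+\psi_F(u+i)+\psi_F^*(u-i).
\]
By \eqref{Pi} and \eqref{psi}, the operator $\mathcal K$ on $\mathcal H$ has norm $O(\sqrt r)$. For large $C$ there is thus a unique solution, and $F=1+O(\sqrt r)$ on $|u|\le1/4$. This proves the claim. The claim concerns a rational linear system for $2D$ real unknowns, so $\psi$ can be computed in polynomial time.

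By \eqref{psi}, $\gamma_0(u)=O(\sqrt r)$ if $|u|\ge1/10$ and $|u-i|\ge1/10$. Together with \eqref{Pi} and the identity $1+\epsilon_0=\Pi F$, this gives
\[
-1-O(\sqrt r)\le\epsilon_0\le O(\sqrt r)
\]
on the real line.

Next, compute $\psi_F$ by the Cauchy integral over $|x-ir|=r/4$. This shows that $\gamma_0(u)=O(10^D)$ for $|u-i/2|\ge(1-r)/2$. Hence
\[
\gamma_0(u)=-i\sum_{k\ge1}c_k(u-i/2)^{-k},\qquad c_k=O(10^D)\,2^{-k}(1-r)^k.
\]
The $c_k$ are real by \eqref{sym}, and they are rational. Let $\gamma$ be the sum of the first $d$ terms. On $|u-i/2|\ge1/2$ we have $|\gamma-\gamma_0|=O(10^D)(1-r)^d/r$, which is at most $\tau/2$ for $d$ as in the statement. This gives (c). It also gives (a) and (b) when $C$ is large, since $\sqrt r\le\theta/C$. Finally, for $|u-i/2|\ge1/2-r/8$,
\[
|\gamma'(u)|\le O(10^D)\sum_kk(1-3r/4)^k=O(10^Dr^{-2}),
\]
which gives (d).
\end{proof}

\begin{thebibliography}{99}

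\bibitem{ABKM} Aaronson S., Bouland A., Kuperberg G., Mehraban S., The computational complexity of ball permutations, \emph{Proceedings of STOC 2017}, arXiv:1610.06646.

\bibitem{AFV} Aguirre L., Felder G., Veselov A.P., Gaudin subalgebras and stable rational curves, \emph{Compos. Math.} \textbf{147} (2011), 1463--1478.

\bibitem{Ba} Barahona F., On the computational complexity of Ising spin glass models, \emph{J. Phys. A} \textbf{15} (1982), 3241--3253.

\bibitem{Be} Bethe H., Zur Theorie der Metalle. I, \emph{Z. Phys.} \textbf{71} (1931), 205--226.

\bibitem{BV} Bravyi S., Vyalyi M., Commutative version of the local Hamiltonian problem and common eigenspace problem, \emph{Quantum Inf. Comput.} \textbf{5} (2005), 187--215.

\bibitem{CM} Cubitt T., Montanaro A., Complexity classification of local Hamiltonian problems, \emph{SIAM J. Comput.} \textbf{45} (2016), 268--316.

\bibitem{DC} De las Cuevas G., Cubitt T., Simple universal models capture all classical spin physics, \emph{Science} \textbf{351} (2016), 1180--1183.

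\bibitem{FL} Fefferman B., Lin C., Quantum Merlin Arthur with exponentially small gap, arXiv:1601.01975.

\bibitem{GJ} Garey M.R., Johnson D.S., \emph{Computers and intractability}, W.H.~Freeman, San Francisco, 1979.

\bibitem{G} Gaudin M., Diagonalisation d'une classe d'hamiltoniens de spin, \emph{J. Physique} \textbf{37} (1976), 1087--1098.

\bibitem{GI} Gottesman D., Irani S., The quantum and classical complexity of translationally invariant tiling and Hamiltonian problems, \emph{Theory Comput.} \textbf{9} (2013), 31--116.

\bibitem{KSV} Klep I., \v Strekelj T., Vol\v ci\v c J., Quantum Max $d$-Cut via qudit swap operators, arXiv:2503.20942.

\bibitem{KBI} Korepin V.E., Bogoliubov N.M., Izergin A.G., \emph{Quantum inverse scattering method and correlation functions}, Cambridge University Press, Cambridge, 1993.

\bibitem{KR} Kulish P.P., Reshetikhin N.Yu., Diagonalisation of $GL(N)$ invariant transfer matrices and quantum $N$-wave system (Lee model), \emph{J. Phys. A} \textbf{16} (1983), L591--L596.

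\bibitem{L} L\"uscher M., Dynamical charges in the quantized renormalized massive Thirring model, \emph{Nuclear Phys. B} \textbf{117} (1976), 475--492.

\bibitem{MTV1} Mukhin E., Tarasov V., Varchenko A., Schubert calculus and representations of the general linear group, \emph{J. Amer. Math. Soc.} \textbf{22} (2009), 909--940, arXiv:0711.4079.

\bibitem{MTV2} Mukhin E., Tarasov V., Varchenko A., Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum, \emph{Comm. Math. Phys.} \textbf{288} (2009), 1--42, arXiv:0706.0688.

\bibitem{PM} Piddock S., Montanaro A., Universal qudit Hamiltonians, \emph{Comm. Math. Phys.} \textbf{382} (2021), 721--771, arXiv:1802.07130.

\bibitem{S} Sedrakyan T.A., Maximally chiral eigenstate from inverse thermodynamic Bethe ansatz, arXiv:2611.15081.

\bibitem{TV} Tarasov V., Varchenko A., Combinatorial formulae for nested Bethe vectors, \emph{SIGMA} \textbf{9} (2013), 048, 28 pages.

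\bibitem{W} Watts A.B., Chowdhury A., Epperly A., Helton J.W., Klep I., Relaxations and exact solutions to Quantum Max Cut via the algebraic structure of swap operators, \emph{Quantum} \textbf{8} (2024), 1352.

\bibitem{YY} Yang C.N., Yang C.P., One-dimensional chain of anisotropic spin-spin interactions. I, \emph{Phys. Rev.} \textbf{150} (1966), 321--327.

\end{thebibliography}

\end{document}
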